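# Least squares in Poisson and heavy-tailed phase retrieval: a short proof, and the correct failure probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Needell state that convex and nonconvex least squares attain the rate $\sqrt{n/m}$ in phase retrieval with Poisson or heavy-tailed noise whenever $m\gtrsim n$. Their argument uses generic chaining. We give a short elementary proof of the same error bounds, with the same hypotheses, estimators and sample size. The failure probabilities they state are false, as we show by counterexamples. Our proof gives the correct ones. In particular, their main Poisson theorem holds for each signal with failure probability $O(e^{-\sqrt n})$, and the exponent $\sqrt n$ is optimal.

## 1. Results

### 1.1 Setting

The design $a=(a_1,\dots,a_m)$ consists of vectors in $\mathbb C^n$ whose entries are independent copies of a variable $\varphi$ with
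$$\mathbb E\varphi=\mathbb E\varphi^2=0,\qquad \mathbb E|\varphi|^2=1,\qquad \mathbb E|\varphi|^4=1+\mu>1,\qquad \|\varphi\|_{\psi_2}\le K .$$
Put $\mathcal AZ=(a_k^*Za_k)_{k\le m}$, so that $\mathcal A^*v=\sum_k v_ka_ka_k^*$. For a signal $x\in\mathbb C^n$ we observe $y=\lambda+\xi$, where $\lambda=\mathcal A(xx^*)$. There are two noise models.

* **Poisson.** Given $a$, the $y_k$ are independent Poisson variables with means $\lambda_k$.
* **Heavy-tailed.** The pairs $(a_k,\xi_k)$ are i.i.d., $\mathbb E[\xi_k\mid a_k]=0$, and $\xi_k\in L_q$ for some $q>2$.

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F,\|\cdot\|_*$ for the Frobenius and nuclear norms. Throughout,
$$p=n/m,\qquad \rho=\|x\|.$$
The positive constants $c,C,L$ depend only on $K,\mu$ and, where it appears, $q$.

The estimator $\hat Z$ is any minimizer of $\|y-\mathcal AZ\|$, either over all $Z\succeq0$ (*convex*) or over all $Z=zz^*$ (*nonconvex*). Let $\hat z\hat z^*$ be a best rank-one approximation of $\hat Z$, and set
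$$\mathrm{err}=\|\hat Z-xx^*\|_*,\qquad \mathrm{dist}=\min_{|\omega|=1}\|\omega\hat z-x\|.$$
As checked in §2.3,
$$\|\hat Z-xx^*\|_F\le \mathrm{err},\qquad \mathrm{dist}\le\min\{3\,\mathrm{err}/\rho,\ \sqrt{3\,\mathrm{err}}\}.\tag{1}$$

### 1.2 Previous work

The recovery theorems of Huang, Li and Needell [HLN] assert, for $m\ge Ln$ and "simultaneously for all signals", bounds that all follow by (1) from
$$\mathrm{err}\le C\sigma\sqrt{n/m}.$$

| Statement in [HLN] | Model | $\sigma$ | Stated failure probability |
|---|---|---|---|
| Theorem 1 (main) | Poisson | $\max(1,\rho)$ | $O(e^{-cn})$ |
| Theorem 2 | Poisson, $\rho\le1/K$ | $\sqrt\rho$ | $O(m^{-1}\log^4m+e^{-cn})$ |
| Theorem 4 | heavy-tailed | $\Vert\xi_1\Vert_{L_q}$ | $O(m^{1-q/2}\log^qm+e^{-cn})$ |

Their proof uses Mendelson's multiplier-process theorem, Talagrand's bound for chaos processes, the Hanson–Wright inequality, and a decomposition of the error cone into two parts. I know of no other proof, and of no correction.

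The other known results give weaker rates or need more samples.

* For Poisson noise, [CC] obtains $\mathrm{dist}=O(1)$ at high energy, and [DKRS] obtains $(1+\rho)p^{1/4}$ up to logarithms. A regularized estimator in [MRD] attains $\sqrt p$ once $m$ is roughly $n^3$.
* The bounds of [CN] lose logarithms for sub-exponential noise, and a power of $p$ for heavy tails.
* For arbitrary noise, the matrix error is at most $C\|\xi\|/\sqrt m$ [KS, HL]. It is also at most $C\|\mathcal A^*\xi\|/m$; see [Mc]. Neither bound alone gives the rate $\sqrt p$ for all $m\ge Ln$.

### 1.3 What is new

**Theorem A (Poisson).** Let $m\ge Ln$. For both estimators:

**(a)** For every $x$, with probability at least $1-2e^{-n}-\exp(-\max\{\sqrt n,\sqrt{m/n}\})$,
$$\mathrm{err}\le C\max(1,\rho)\sqrt{n/m}.$$

**(b)** With probability at least $1-2e^{-n}$ over the design, simultaneously for all $x$,
$$\mathbb E[\mathrm{err}^2\mid a]^{1/2}\le C\max(\sqrt\rho,\rho)\sqrt{n/m}.$$

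**Theorem B (heavy tails).** Let $m\ge Ln$ and $q>2$. With probability at least
$$1-2e^{-n}-\min\{n^{q/2}m^{1-q/2},\ Cm^{1-q/4}\},$$
both estimators satisfy $\mathrm{err}\le C\|\xi_1\|_{L_q}\sqrt{n/m}$ simultaneously for all $x$.

These are the error bounds of [HLN], in the stronger nuclear norm. **The probability statements are weaker than those printed in [HLN], because the printed ones are false.**

**Theorem C (counterexamples).** Take a standard complex Gaussian design. Let $M\ge1$ be any constant and let $n$ be large.

1. For each row of the table there are examples, with a fixed signal, in which both estimators satisfy
$$\min\{\|\hat Z-xx^*\|_F,\ \mathrm{dist}^2\}>M\sigma\sqrt p$$
with at least the following probability:
   * first row, $m=n^2$: $\exp(-C_M\sqrt n\log n)$;
   * second row, $m=n^2$: a constant $c_M>0$;
   * third row, any $m\ge n^2$: $c_{M,q}\min\{1,n^{q/2}m^{1-q/2}\}$.
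2. For Poisson noise, $m=\lceil n^{3/2}\rceil$ and a fixed unit signal, the nonconvex estimator has $\mathrm{dist}>M\sqrt p$ with probability at least $\exp(-C_M\sqrt n)$.
3. For Poisson noise, $m=n^2$ and $x=a_1/\|a_1\|$, it has $\mathrm{dist}>M\sqrt p$ with probability at least $c_M$.

Part 1 refutes all three rows, and shows that the polynomial term in Theorem B is optimal for $m\ge n^2$. By part 2, $\sqrt n$ is the best exponent valid for all $m\ge Ln$ in Theorem A(a). By part 3, the Poisson bound cannot hold for all signals at once with probability tending to one over the noise, however the counts for different signals are coupled. This is why A(b) is stated in mean square. I do not claim that A(a) has the best exponent for each individual $m$. The minimax lower bounds of [HLN] are separate results and are not treated here.

The error in [HLN] lies in its Theorem 6, which asserts $\|\mathcal A^*\xi\|\le C\sigma\sqrt{mn}$. This fails even for Gaussian noise at $m=Ln$, where testing against the $a_k$ with the largest $\xi_k$ gives order $n\sqrt{\log n}$. In the proof (§5.3 there), moments of a normalized sum are used in place of moments of one summand.

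Our proof splits the noise at height $\sigma\sqrt{m/n}$. The bounded part is controlled in operator norm by a single net. The remainder is absorbed into the squared loss by Cauchy–Schwarz. The splitting occurs only in the analysis, so the estimators are unchanged. The complete proof of the main bound A(a) is §2 and §3.1. In §5 we show that Huber's loss restores failure probability $O(e^{-n})$.

## 2. The basic estimates

We use three textbook facts.

**(F1)** There is $\kappa=\kappa(K)\in(0,1]$ such that $\mathbb E\exp(\kappa|a_1^*u|^2)\le2$ whenever $\|u\|\le1$ [V, §2.6].

**(F2)** The unit sphere of $\mathbb C^n$ has a $\frac14$-net $\mathcal N$ with $|\mathcal N|\le81^n$. Every Hermitian $Y$ satisfies $\|Y\|\le2\max_{u\in\mathcal N}|u^*Yu|$ [V, §§4.2, 4.4].

**(F3)** Let $f:\mathbb R\to[0,B]$ be $\Lambda$-Lipschitz, and let
$$\Delta=\sup_g\sum_k\big(\mathbb Ef(g(a_k))-f(g(a_k))\big),$$
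where $g$ ranges over a class of real functions. Symmetrization and contraction give $\mathbb E\Delta\le2\Lambda\,\mathbb E\sup_g\sum_k\varepsilon_kg(a_k)$, with independent random signs $\varepsilon_k$. The bounded differences inequality gives $\mathbb P(\Delta>\mathbb E\Delta+t)\le e^{-2t^2/(mB^2)}$ [BLM, Chapters 6 and 11].

### 2.1 Clipped noise

Let $\psi(s)=\max(-1,\min(s,1))$. Given $\sigma>0$, put
$$\tau=\sigma/\sqrt p,\qquad S=\Big\|\sum_k\psi(\xi_k/\tau)\,a_ka_k^*\Big\|.$$
We bound $S$ by an exponential inequality in the style of Catoni [Ca].

**Lemma 1.** Suppose that, given $a$, the $\xi_k$ are independent and centered. Then for every $\theta>0$,
$$\mathbb E[e^{\theta S/2}\mid a]\le2\sum_{u\in\mathcal N}\prod_k\Big(1+\tau^{-2}\,\mathbb E[\xi_k^2\mid a]\,e^{\theta|a_k^*u|^2}\Big).\tag{2}$$
If also the pairs $(a_k,\xi_k)$ are i.i.d. and $\|\xi_1\|_{L_q}\le\sigma$ for some $q>2$, then
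$$\mathbb P(S>Cn)\le e^{-n},\qquad \mathbb ES^2\le Cn^2.\tag{3}$$

*Proof.* We have $|\psi(s)|\le\min(1,|s|)$ and $|\psi(s)-s|\le s^2$. So the exponential series gives, for all real $b,s$,
$$e^{b\psi(s)}\le1+b\psi(s)+s^2(e^{|b|}-1-|b|)\le1+bs+s^2e^{|b|}.$$
Take $s=\xi_k/\tau$ and $b=\pm\theta|a_k^*u|^2$. The linear term has conditional mean zero. Take conditional expectations, multiply over $k$, and sum over the sign and over $u\in\mathcal N$. By (F2) this proves (2).

In the i.i.d. case take $\theta=\kappa(1-2/q)$. Hölder's inequality and (F1) give $\mathbb E\,\xi_1^2e^{\theta|a_1^*u|^2}\le2\sigma^2$. Hence
$$\mathbb Ee^{\theta S/2}\le2\cdot81^n(1+2p)^m\le e^{8n}.$$
Thus $\mathbb P(\theta S/2>8n+t)\le e^{-t}$, which implies (3). ∎

### 2.2 A lower bound for the design

Lower bounds of the following kind are due to Krahmer and Stöger [KS], and the method is Mendelson's small-ball method [Me]. Normalizing in the nuclear norm removes the need for both the cone decomposition and Hanson–Wright.

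**Lemma 2.** If $m\ge Ln$, there is a design event $\Omega$ of probability at least $1-e^{-n}$ on which the following holds. For every $H=Z-xx^*$ with $Z\succeq0$ and $x\in\mathbb C^n$, at least $cm$ indices satisfy $|a_k^*Ha_k|\ge c\|H\|_*$. In particular,
$$\|H\|_*\le C\|\mathcal AH\|/\sqrt m.\tag{4}$$

*Proof.* Normalize $\|H\|_*=1$ and put $Q_k=a_k^*Ha_k$. The form $H$ is nonnegative on $x^\perp$, so it has at most one negative eigenvalue. Hence $1\le\operatorname{tr}H+2\|H\|_F$, and so $(\operatorname{tr}H)^2+\|H\|_F^2\ge1/5$. Expanding the square,
$$\mathbb EQ_1^2=(\operatorname{tr}H)^2+\mu\sum_iH_{ii}^2+\sum_{i\ne j}|H_{ij}|^2\ge\tfrac15\min(1,\mu)=:4\gamma .$$
By the spectral theorem, $Q_1$ is a convex combination of variables $\pm|a_1^*u|^2$ with $\|u\|=1$. So $\mathbb EQ_1^4\le C$ by (F1).

Let $f(t)=\min(t^2,B)\ge t^2-t^4/B$. For a large constant $B$ we have $\mathbb Ef(Q_1)\ge3\gamma$ for every such $H$. Put $\Delta=\sup_H\sum_k(\mathbb Ef(Q_k)-f(Q_k))$. Then
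$$\mathbb E\Delta\le4\sqrt B\;\mathbb E\|\mathcal A^*\varepsilon\|\le C\sqrt{mn}.$$
The first inequality is (F3). The second is (3) with $\xi=\varepsilon$, $q=4$ and $\sigma=1$: here $\tau\ge1$, so $\|\mathcal A^*\varepsilon\|=\tau S$.

For large $L$, (F3) now gives $\Delta\le\gamma m$ with probability at least $1-e^{-n}$. On this event $\sum_kf(Q_k)\ge2\gamma m$ for every $H$. Since $f\le B$, at least $\gamma m/B$ indices have $Q_k^2\ge\gamma$. ∎

### 2.3 The deterministic step

Put $\eta_k=|\xi_k|/\sigma$ and
$$W=\sum_kW_k,\qquad W_k=(\eta_k-p^{-1/2})_+^2\le\min(\eta_k^2,\ p\eta_k^4).\tag{5}$$
The part of the noise removed by clipping, $\xi-\tau\psi(\xi/\tau)$, has Euclidean norm $\sigma\sqrt W$.

**Lemma 3.** On $\Omega$, for every signal, every noise vector and every $\sigma>0$, both estimators satisfy
$$\mathrm{err}\le C\sigma\sqrt p\,\Big(\frac Sn+\sqrt{\frac Wn}\Big).\tag{6}$$

*Proof.* Let $H=\hat Z-xx^*$. Since $xx^*$ is feasible, $\|\xi-\mathcal AH\|\le\|\xi\|$. Splitting $\xi$ into its clipped part and the remainder gives
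$$\|\mathcal AH\|^2\le2\langle\xi,\mathcal AH\rangle\le2\tau S\|H\|_*+2\sigma\sqrt W\,\|\mathcal AH\|.$$
By (4), $\|\mathcal AH\|\le C\tau S/\sqrt m+2\sigma\sqrt W$. Applying (4) again gives (6). ∎

*Proof of (1).* The first inequality is clear. By best approximation, $\|\hat z\hat z^*-xx^*\|_F\le2\,\mathrm{err}$. Choose the phase so that $\hat z^*x\ge0$, and let $h=\hat z-x$ and $g=\hat z+x$. Then $g^*h$ is real, so
$$4\|\hat z\hat z^*-xx^*\|_F^2=\|hg^*+gh^*\|_F^2=2\|h\|^2\|g\|^2+2(g^*h)^2\ge2\|h\|^2\|g\|^2.$$
Thus $\|h\|\|g\|\le3\,\mathrm{err}$. Finally, $\|g\|\ge\max(\rho,\|h\|)$. ∎

## 3. Proofs of the recovery theorems

By (6), it suffices to show that $S$ and $W$ are $O(n)$.

### 3.1 Theorem A(a)

Take $\sigma=4\kappa^{-1/2}\max(1,\rho)$. For $|t|\le1$,
$$\mathbb E[e^{t\xi_k}\mid a]=e^{\lambda_k(e^t-1-t)}\le e^{\lambda_kt^2}.$$
With $t=\pm4/\sigma$, (F1) gives $\mathbb Ee^{4\eta_k}\le4$. Since $s^4e^{-3s}\le1/4$ for $s\ge0$,
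$$\mathbb E\,\eta_k^4e^{\eta_k}\le1.\tag{7}$$
In particular, (3) applies with $q=4$. So $S\le Cn$ with probability at least $1-e^{-n}$.

To bound $W$, let $r=2\sqrt n$ and $V_k=\min(W_k,r^2)/r$. By (5), $V_k\le\sqrt{W_k}\le\eta_k$ and $V_k\le p\eta_k^4/r$. Hence (7) gives
$$\mathbb Ee^{V_k}\le1+\mathbb EV_ke^{V_k}\le1+p/r.$$
If $W\ge r^2$, then $\sum_kV_k\ge r$. Markov's inequality therefore gives
$$\mathbb P(W\ge4n)\le e^{-r+n/r}\le e^{-\sqrt n}.$$
When $m\ge n^2$, (7) also gives
$$\mathbb P(W>0)\le m\,\mathbb P(\eta_1>p^{-1/2})\le mp^2e^{-1/\sqrt p}\le e^{-\sqrt{m/n}}.$$
Now apply (6). ∎

### 3.2 Theorem A(b)

Let $\theta=\kappa/4$ and $b_k(u)=\theta|a_k^*u|^2$. All the uniformity we need comes from the convex function
$$F(u)=\sum_k\log\big(1+pe^{2b_k(u)}\big).$$
For $u\in\mathcal N$, (F1) gives $\mathbb Ee^{F(\sqrt2u)}\le(1+2p)^m\le e^{2n}$. Thus $F\le8n$ on $\sqrt2\,\mathcal N$, except with probability $81^ne^{-6n}\le e^{-n}$. The convex hull of $\sqrt2\,\mathcal N$ contains the unit ball, because $\max_{u\in\mathcal N}\operatorname{Re}w^*u\ge3/4$ for every unit $w$. So on this event $F\le8n$ on the whole unit ball.

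Fix such a design in $\Omega$, and any $x$. If $x=0$, then $\xi=0$ and $\mathrm{err}=0$. Otherwise put $\sigma^2=\max(\rho,\rho^2)/\theta$ and $\beta_k=b_k(x/\rho)$, so that $\lambda_k\le\min(\sigma^2,\sigma^4)\beta_k$. The second and fourth central moments of $y_k$ are $\lambda_k$ and $\lambda_k+3\lambda_k^2$. Hence
$$\mathbb E[\eta_k^2\mid a]\le\beta_k,\qquad \mathbb E[\eta_k^4\mid a]\le\beta_k+3\beta_k^2\le6e^{\beta_k}.$$

The $k$th factor in (2) is at most
$$1+p\beta_ke^{b_k(u)}\le(1+pe^{2\beta_k})(1+pe^{2b_k(u)}).$$
Each product in (2) is therefore at most $e^{F(x/\rho)+F(u)}\le e^{16n}$. As in Lemma 1, this gives $\mathbb E[S^2\mid a]\le Cn^2$.

By (5),
$$\mathbb E[W_k\mid a]\le\min(\beta_k,6pe^{\beta_k})\le12\log(1+pe^{2\beta_k}).$$
Indeed, the logarithm is at least $\beta_k$ if $pe^{\beta_k}\ge1$, and at least $pe^{\beta_k}/2$ otherwise. Thus $\mathbb E[W\mid a]\le12F(x/\rho)\le96n$. Square (6) and take conditional expectations. ∎

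### 3.3 Theorem B

Take $\sigma=\|\xi_1\|_{L_q}$, which we may assume is positive. None of $\Omega,S,W$ depends on $x$. By (3) and (6), it suffices to bound $\mathbb P(W\ge9n)$. Markov's inequality gives
$$\mathbb P(W>0)\le mp^{q/2}=n^{q/2}m^{1-q/2}.$$
The bound $Cm^{1-q/4}$ follows from this if $m\ge n^2$, and it is trivial if $q\le4$.

So let $q>4$ and $s=n/\sqrt m>1$. Except with probability $m^{1-q/4}$, all $\eta_k\le m^{1/4}$. In that case $W=\sqrt m\sum_kX_k$, where $X_k=\min(W_k/\sqrt m,1)$. Since $W_k\le p^{q/2-1}\eta_k^q$, the independent variables $X_k\in[0,1]$ have total mean at most $\nu=sp^{q/2-2}\le s$. Chernoff's bound gives
$$\mathbb P\Big(\sum_kX_k\ge9s\Big)\le\Big(\frac{e\nu}{9s}\Big)^{9s}\le e^{-9s}p^{q/2-2}=e^{-9s}s^{q/2-2}\,m^{1-q/4}\le Cm^{1-q/4}.\qquad∎$$

## 4. The counterexamples: proof of Theorem C

For the complex Gaussian design and a fixed unit vector $u$, the variable $|a_k^*u|^2$ is standard exponential. Also $\|a_k\|^2/n\to1$ in probability. The examples exploit the direction $a_j/\|a_j\|$, the familiar obstruction to restricted isometry for $\mathcal A$ [CSV].

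### Part 1: one nonzero observation

Let $m\ge n^2$, $u=a_j/\|a_j\|$ and $b=\mathcal A(uu^*)$. By Markov's inequality, the event
$$G_j=\Big\{n/2\le b_j\le2n,\ \ \sum_{k\ne j}b_k^2\le16m\Big\}$$
has probability at least $3/4$ for large $n$.

Suppose $y=Te_j$ with $T>0$. Comparing $\hat Z$ with the best multiple of $uu^*$ gives
$$T^2-2Tb_j\|\hat Z\|\le\|y-\mathcal A\hat Z\|^2\le T^2-T^2b_j^2/\|b\|^2.$$
On $G_j$ we have $\|b\|^2\le20m$, so both estimators satisfy
$$\|\hat z\|^2=\|\hat Z\|\ge Tp/80.\tag{8}$$

*Poisson noise.* Let $m=n^2$, let $T\ge1$ be an integer, and fix $x$ with $0<\rho\le1/n$. The event $G_j\cap\{\lambda_j\ge\rho^2/4\}\cap\{\sum_k\lambda_k\le4\}$ has probability at least $1/4$. On it,
$$\mathbb P(y=Te_j\mid a)=e^{-\sum_k\lambda_k}\lambda_j^T/T!\ge e^{-4}\big(\rho^2/(4T)\big)^T.$$
The events $\{y=Te_j\}$ are disjoint. So by (8), for large $n$,
$$\mathbb P\Big(\min\{\|\hat Z-xx^*\|_F,\mathrm{dist}^2\}\ge\frac T{100n}\Big)\ge\frac m{4e^4}\Big(\frac{\rho^2}{4T}\Big)^T.$$

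For the first row take $\rho=1/n$ and $T=\lceil200M\sqrt n\rceil$. Then $T/(100n)>M\sigma\sqrt p$, and the probability is at least $\exp(-C_M\sqrt n\log n)$.

For the second row take $T=1$ and $\rho=(200M)^{-2}/n$. Then $M\sigma\sqrt p=1/(200n)$, and the probability is at least a positive constant.

*Heavy tails.* Let $x=0$ and $\delta=\min\{1,(100M)^{-q}mp^{q/2}\}$. Independently of the design, let $\xi_k=\pm1$ with probability $\delta/(2m)$ each, and $\xi_k=0$ otherwise. Then $\sigma=(\delta/m)^{1/q}$, so $M\sigma\sqrt p\le p/100$. But (8) holds with $T=1$ with probability at least
$$m\cdot\frac34\cdot\frac\delta{2m}\,(1-\delta/m)^{m-1}\ge\delta/8.\qquad∎$$

### Part 2: the exponent $\sqrt n$

Let $x=(1,0,\dots,0)$, $B=18M^2+131$ and $T=\lceil B\sqrt n\rceil$. Define $u$ and $b$ as above with $j=1$. The event
$$T/16\le\lambda_1\le T/8,\qquad y_1=T,\qquad n/2\le b_1\le2n$$
has probability at least $\frac12(e^{-T/16}-e^{-T/8})\,e^{-T/8}16^{-T}\ge e^{-4T}$ for large $n$. Given $(a_1,y_1)$, with probability at least $1/2$,
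$$\sum_{k\ge2}b_k\lambda_k\le8m,\qquad \max_{k\ge2}b_k\le2\log m,\qquad \Big\|\sum_{k\ge2}a_ka_k^*\Big\|\le2m.$$
These follow respectively from Markov's inequality, a union bound, and the standard norm bound for a Gaussian matrix [V, Theorem 4.6.1]. Work on both events.

Average the squared loss at $\hat z+s\omega u$ over $|\omega|=1$. The result is
$$\|y-\mathcal A\hat Z\|^2+2s^2\sum_kb_k\big(2|a_k^*\hat z|^2-y_k\big)+O(s^4).$$
Minimality and $y_k\ge0$ therefore give $Tb_1\le2\sum_kb_k|a_k^*\hat z|^2$.

Choose the phase so that $\hat z=x+h$ with $\|h\|=d=\mathrm{dist}$. Using $|a_k^*\hat z|^2\le2\lambda_k+2|a_k^*h|^2$, we get
$$Tb_1\le b_1(T/2+8nd^2)+32m+16md^2\log m.$$
Dividing by $b_1\ge n/2$ gives $T/2\le9nd^2+65\sqrt n$ for large $n$. Hence $d^2>M^2/\sqrt n\ge M^2p$. ∎

### Part 3: a signal aligned with one measurement

Let $v=\mathcal A(\hat Z-xx^*)$. Optimality under rescaling of $\hat Z$ gives $\langle\xi-v,\lambda+v\rangle=0$. Combining this with $\|v\|^2\le2\langle\xi,v\rangle$ yields
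$$\langle\xi,\lambda\rangle\le\langle y,v\rangle\le\|\mathcal A^*y\|\,\mathrm{err}.\tag{9}$$

Fix $B\ge1$. Here $\lambda_1=\|a_1\|^2$. By the central limit theorem, the event
$$n/2\le\lambda_1\le2n,\qquad B\sqrt n\le\xi_1\le n$$
has probability at least $c_B>0$ for large $n$.

Condition on $(a_1,y_1)$ in this event. The sum $\sum_{k\ge2}\xi_k\lambda_k$ is centered, with variance at most $6m=6n^2$. The matrix $Y=\sum_{k\ge2}y_ka_ka_k^*$ has mean $(m-1)(I+xx^*)$, and
$$\mathbb E\|Y-\mathbb EY\|_F^2\le m\,\mathbb E\,y_2^2\|a_2\|^4\le Cn^4.$$
By Chebyshev's inequality, with conditional probability at least $1/2$,
$$\langle\xi,\lambda\rangle\ge\tfrac12Bn^{3/2}-5n,\qquad\|\mathcal A^*y\|\le Cn^2.$$
Now (9) gives $\mathrm{err}\ge cB\sqrt p$, with $c$ absolute. For the nonconvex estimator, $\mathrm{err}\le\mathrm{dist}\,(2+\mathrm{dist})$. Take $B$ large in terms of $M$. ∎

## 5. Exponential probability with Huber's loss

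The same two lemmas give exponentially small failure probability if the square is replaced by Huber's loss with a growing threshold, as used for linear regression in [SZF]. Unlike least squares, this estimator needs an upper bound on the noise level.

**Theorem D.** Let $m\ge Ln$, $q>2$ and $\sigma>0$, with $\|\xi_1\|_{L_q}\le\sigma$. Define $\ell$ by $\ell(0)=0$ and $\ell'(t)=\tau\psi(t/\tau)$, where $\tau=\sigma/\sqrt p$. Let $\hat Z$ minimize $\sum_k\ell(y_k-a_k^*Za_k)$ over either feasible set. Then $\mathrm{err}\le C\sigma\sqrt{n/m}$ with probability at least $1-3e^{-n}$.

In the heavy-tailed model this holds simultaneously for all $x$. In the Poisson model it holds for each $x$, with $q=4$ and $\sigma=C\max(\sqrt\rho,\rho)$.

*Proof.* The Poisson choice is valid because $\mathbb E\xi_1^4=\mathbb E(\lambda_1+3\lambda_1^2)\le\rho^2+C\rho^4$.

Let $N$ count the indices with $|\xi_k|>\tau/2$. Each index is counted with probability at most $4p$, so $\mathbb Ee^N\le e^{7n}$. Thus, with probability at least $1-3e^{-n}$, the event $\Omega$ holds, $S\le Cn$, and $N\le8n$.

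Put $v=\mathcal A(\hat Z-xx^*)$ and $D_k=\ell(\xi_k-v_k)-\ell(\xi_k)+\ell'(\xi_k)v_k$. Convexity gives $D_k\ge0$, and optimality gives $\sum_kD_k\le\tau S\,\mathrm{err}$.

If $|\xi_k|\le\tau/2$, then $D_k$ is a convex function of $v_k$ that equals $v_k^2/2$ on $[-\tau/2,\tau/2]$. Hence $D_k\ge\frac12|v_k|\min(|v_k|,\tau/2)$. For large $L$, Lemma 2 supplies at least $cm-8n\ge cm/2$ such indices with $|v_k|\ge c\,\mathrm{err}$. Therefore
$$m\cdot\mathrm{err}\cdot\min(\mathrm{err},\tau)\le C\tau n\cdot\mathrm{err}.$$
So $\min(\mathrm{err},\tau)\le C\tau p$, which is less than $\tau$ for large $L$. It follows that $\mathrm{err}\le C\tau p=C\sigma\sqrt p$. ∎
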